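\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\f}{\mathbf f}
\newcommand{\pf}{{}'\mathbf f}
\newcommand{\Af}{{}_{\mathcal A}\mathbf f}
\newcommand{\I}{\mathfrak I}
\newcommand{\ii}{\boldsymbol i}
\newcommand{\jj}{\boldsymbol j}
\newcommand{\seq}{\mathrm{Seq}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\head}[1]{\par\vspace{0.2in}\noindent{\bf #1}}

\title{A short proof of the Khovanov--Lauda\\ categorification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
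\maketitle

\begin{abstract}
We prove that the rings $R(\nu)$ categorify half of the quantum group, for every
Cartan datum and over every field, without using simple modules, categorified
Serre relations or the quantum Gabber--Kac theorem.
\end{abstract}

\head{Cartan data and the algebra $\f$.}
Fix a Cartan datum $(I,\cdot)$. Thus $I$ is a finite set, and $\cdot$ is a symmetric
integral form on $\Z[I]$ for which each $i\cdot i$ is even and positive and
$d_{ij}=-2\,(i\cdot j)/(i\cdot i)$ lies in $\N=\{0,1,\dots\}$ when $i\neq j$. For
$\nu=\sum\nu_i\,i\in\N[I]$ put $|\nu|=\sum\nu_i$, and let $\seq(\nu)$ be the set of
sequences $\ii=i_1\dots i_n$ in $I$ with sum $\nu$. Write $\A=\Z[q,q^{-1}]$,
$q_i=q^{i\cdot i/2}$, $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$ and
$[n]_i!=[1]_i\cdots[n]_i$.

Our conventions for Lusztig's algebra~\cite[Chapter 1]{Lu} are those of~\cite{KL2}.
The free $\Q(q)$-algebra $\pf$ on generators $\theta_i$, $i\in I$, is graded by
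weights in $\N[I]$, and $\pf_\nu$ has the basis
$\theta_{\ii}=\theta_{i_1}\cdots\theta_{i_n}$, $\ii\in\seq(\nu)$. Multiply in
$\pf\otimes\pf$ by the twisted rule
\[
(x\otimes y)(x'\otimes y')=q^{-|y|\cdot|x'|}\,xx'\otimes yy',
\]
where $|y|$ is the weight of $y$. The comultiplication $r:\pf\to\pf\otimes\pf$ is the
algebra map with $r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$. Expanding the product gives
\begin{equation}\label{eq-r}
r(\theta_{\ii})=\sum_{X\subset\{1,\dots,n\}}q^{d(X)}\,\theta_{\ii_X}\otimes\theta_{\ii_{X^c}},
\qquad d(X)=-\sum_{a<b,\ a\notin X,\ b\in X}i_a\cdot i_b,
\end{equation}
where $\ii_X$ is the subsequence of $\ii$ in positions $X$.

Lusztig's symmetric bilinear form on $\pf$ makes different weights orthogonal and satisfies
\[
(1,1)=1,\qquad(\theta_i,\theta_i)=(1-q_i^2)^{-1},\qquad(x,yy')=(r(x),y\otimes y').
\]
Its radical $\I$ is a graded ideal, and $\f=\pf/\I$ by definition. The last identity shows that
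$r(\I)\subset\I\otimes\pf+\pf\otimes\I$, so $\f$ is a twisted bialgebra. The divided powers
$\theta_i^{(n)}=\theta_i^n/[n]_i!$ generate an $\A$-subalgebra $\Af\subset\f$.

Khovanov and Lauda~\cite{KL1}, \cite{KL2} identified $\Af$ with a Grothendieck ring $K_0(R)$.
We reprove this as Theorem~\ref{thm-main}. Two short computations with strands show that
$K_0(R)$ is spanned by products of divided powers, and that its rank stays bounded when more
strands of a single color are added. We then show that $\f$ is the only quotient bialgebra of
$\pf$, with all $\theta_i$ nonzero, whose dimensions are bounded in this way. Apart from the
definition of $\f$, the proof relies only on textbook facts about symmetric groups and
polynomials and on the Krull--Schmidt theorem.

\head{The rings $R(\nu)$ and their bases.}
Let $\Bbbk$ be any field. Put $Q_{ii}=0$ and, for $i\ne j$,
\[
Q_{ij}(u,v)=\begin{cases}1&\text{if }i\cdot j=0,\\ u^{d_{ij}}+v^{d_{ji}}&\text{otherwise.}\end{cases}
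\]
Let $n=|\nu|$. The group $S_n$, with simple transpositions $s_k$, permutes the entries of
sequences and the variables $x_1,\dots,x_n$. Let $\partial_k=(x_k-x_{k+1})^{-1}(1-s_k)$ be the
divided difference.

We write the diagrams of~\cite{KL2} algebraically, as in~\cite{Rou}. The $\Bbbk$-algebra
$R(\nu)$ is generated by orthogonal idempotents $1_{\ii}$, $\ii\in\seq(\nu)$, with sum $1$, dots
$x_1,\dots,x_n$, and crossings $\delta_1,\dots,\delta_{n-1}$. Dots commute with each other and
with the $1_{\ii}$. Crossings satisfy $\delta_k1_{\ii}=1_{s_k\ii}\delta_k$, and
$\delta_k\delta_l=\delta_l\delta_k$ for $|k-l|>1$. The remaining relations, in which $f$ is any
polynomial in the dots, are
\begin{align}
\delta_k^2\,1_{\ii}&=Q_{i_ki_{k+1}}(x_k,x_{k+1})\,1_{\ii},\label{eq-square}\\
(\delta_kf-s_k(f)\delta_k)\,1_{\ii}&=
 \begin{cases}\partial_k(f)\,1_{\ii}&\text{if }i_k=i_{k+1},\\0&\text{otherwise,}\end{cases}
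 \label{eq-slide}
\end{align}
and the braid relation, which says that
$(\delta_k\delta_{k+1}\delta_k-\delta_{k+1}\delta_k\delta_{k+1})1_{\ii}$ is zero if
$i_k\neq i_{k+2}$ and equals
\begin{equation}\label{eq-braid}
\frac{Q_{i_ki_{k+1}}(x_k,x_{k+1})-Q_{i_ki_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,1_{\ii}
\end{equation}
if $i_k=i_{k+2}$. The grading is given by $\deg1_{\ii}=0$, $\deg x_k1_{\ii}=i_k\cdot i_k$ and
$\deg\delta_k1_{\ii}=-i_k\cdot i_{k+1}$.

Given a reduced word for $w\in S_n$, let $\delta_w$ be the corresponding product of crossings.
The following proposition and its proof are standard, see~\cite[Theorem 2.5]{KL1}
and~\cite[Theorem 3.7]{Rou}. We include the proof for completeness.

\begin{prop}\label{prop-basis}
For any choice of reduced words, the elements $x_1^{a_1}\cdots x_n^{a_n}\delta_w1_{\ii}$, with
$a_k\in\N$ and $w\in S_n$, form a basis of $R(\nu)1_{\ii}$.
\end{prop}

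\begin{proof}
Modulo terms with fewer crossings, dots move past crossings, the $\delta_k$ obey the braid
relations, and $\delta_k^2=0$. Braid moves connect any two reduced words for $w$, and they turn
any nonreduced word into one containing some $s_ks_k$. So the given elements span.

For independence we use the polynomial representation. Order $I$, and put $F_{ij}=Q_{ij}$ for
$i<j$ and $F_{ij}=1$ for $i>j$. Then $F_{ij}(u,v)F_{ji}(v,u)=Q_{ij}(u,v)$. Abbreviate
$F_{ij}(x_a,x_b)$ to $F_{ij}^{ab}$. Take one copy of $\Bbbk[x_1,\dots,x_n]$ for each $\ii$. On
their direct sum let $1_{\ii}$ act by projection and the dots by multiplication. Let $\delta_k$
map the $\ii$-th copy to the $s_k\ii$-th by the operator $\partial_k$ if $i_k=i_{k+1}$, and by
$s_kF^{k,k+1}_{i_ki_{k+1}}$ otherwise.

All relations but the braid relation are immediate. For that one, take $k=1$ and let $i,j,l$ be
distinct. On $iii$ it is the braid relation for divided differences. On $ijl$, $iij$ and $jii$,
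both triple products are, respectively,
\[
s_1s_2s_1F_{ij}^{12}F_{il}^{13}F_{jl}^{23},\qquad
s_1s_2F_{ij}^{13}F_{ij}^{23}\partial_1,\qquad
s_2s_1F_{ji}^{12}F_{ji}^{13}\partial_2,
\]
because $\partial_k$ commutes with $s_k$-invariant polynomials. On $iji$ their difference is
\[
F_{ji}^{21}\,\partial_{13}\,F_{ij}^{12}-F_{ij}^{32}\,\partial_{13}\,F_{ji}^{23},\qquad
\partial_{13}=(x_1-x_3)^{-1}(1-s_1s_2s_1).
\]
The terms containing $s_1s_2s_1$ cancel, and what remains is~\eqref{eq-braid}.

In this representation $\delta_w1_{\ii}$ acts as $c_ww$ plus a combination of shorter
permutations, with coefficients in $\Bbbk(x_1,\dots,x_n)$ and $c_w\ne0$. Permutations are
linearly independent over this field by Dedekind's lemma. Hence the given elements act by
linearly independent operators.
\end{proof}

In particular, $R(\nu)$ has finite-dimensional graded pieces, its grading is bounded below, and
the polynomial representation is faithful. Placing diagrams side by side embeds
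$R(\mu)\otimes R(\mu')$ into $R(\mu+\mu')$. We denote the image of the unit by $1_{\mu,\mu'}$.

For a graded algebra $A$, let $K_0(A)$ be the split Grothendieck group of finitely generated
graded projective left modules. It is an $\A$-module, with $q$ acting by the upward shift
$\{1\}$. Put $K_0(R)=\bigoplus_\nu K_0(R(\nu))$.

\head{Divided powers.}
The ring $R(ni)$ is the nilHecke ring, and we recall its structure,
see~\cite[Section 2.2]{KL1}. The ring $\Pol_n=\Bbbk[x_1,\dots,x_n]$ is free over the ring
$\Sym_n$ of symmetric polynomials, with basis $x_1^{a_1}\cdots x_n^{a_n}$, $0\le a_k\le n-k$.
Its graded rank is therefore $p(q_i^2)$, where $p(t)=\sum_{w\in S_n}t^{\ell(w)}$. The polynomial
representation embeds $R(ni)$ into the matrix algebra $\mathrm{End}_{\Sym_n}(\Pol_n)$. Both
algebras have graded dimension $p(q_i^{-2})\gdim\Pol_n$, so they coincide.

Let $e_{i,n}\in R(ni)$ be a degree zero projection of $\Pol_n$ onto $\Sym_n$. It is a diagonal
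matrix unit. Thus it generates $R(ni)$ as a two-sided ideal, and
\[
e_{i,n}R(ni)e_{i,n}\cong\Sym_n,\qquad R(ni)e_{i,n}\cong\Pol_n,\qquad
[R(ni)]=p(q_i^{-2})\,[\Pol_n].
\]
Put $P_{i^{(n)}}=R(ni)e_{i,n}\{-n(n-1)\,i\cdot i/4\}$. Since
$p(q_i^{-2})=q_i^{-n(n-1)/2}[n]_i!$, we have
\begin{equation}\label{eq-divided}
[R(ni)]=[n]_i!\,[P_{i^{(n)}}].
\end{equation}
More generally, for $j_1,\dots,j_m\in I$ and $\nu=\sum n_kj_k$, put
\[
P_{j_1^{(n_1)}\dots j_m^{(n_m)}}=R(\nu)(e_{j_1,n_1}\otimes\dots\otimes e_{j_m,n_m})
\Big\{-\sum_k n_k(n_k-1)\,j_k\cdot j_k/4\Big\}.
\]
Up to isomorphism, these are the projective modules attached to divided power sequences
in~\cite{KL2}.

\head{Two computations with strands.}
Choose a total order on $I$. Split a sequence into maximal runs of equal letters,
$\ii=j_1^{n_1}\dots j_m^{n_m}$, and order $\seq(\nu)$ by comparing the lists
$(j_1,n_1,j_2,n_2,\dots)$ lexicographically. Define
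\begin{itemize}
\item $J_{\ii}$, the two-sided ideal of $R(\nu)$ generated by all $1_{\jj}$ with $\jj>\ii$;
\item $B_{\ii}=R(n_1j_1)\otimes\dots\otimes R(n_mj_m)\subset1_{\ii}R(\nu)1_{\ii}$;
\item $e_{\ii}=e_{j_1,n_1}\otimes\dots\otimes e_{j_m,n_m}\in B_{\ii}$ and
      $P_{(\ii)}=P_{j_1^{(n_1)}\dots j_m^{(n_m)}}$.
\end{itemize}
The idempotents $e_{\ii}$ and $1_{\ii}$ generate the same two-sided ideal.

\begin{lem}\label{lem-pull}
$1_{\ii}R(\nu)1_{\ii}\subset B_{\ii}+J_{\ii}$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop-basis} it suffices to show that each $w$ with $w\ii=\ii$ has a reduced
word for which $\delta_w1_{\ii}$ lies in $B_{\ii}$ or in $J_{\ii}$. If $w$ preserves the set of
positions of every run, then $\delta_w1_{\ii}\in B_{\ii}$.

Otherwise let $a+1,\dots,b$ be the positions of the first run that $w$ does not preserve. Choose
$c>b$ with $w(c)$ as small as possible. As $w$ preserves $\{1,\dots,a\}$ but not
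$\{1,\dots,b\}$, we have $a<w(c)\le b$. So the strand starting at $c$ has the color of this run.
By the choice of $c$, it crosses all strands starting at $b+1,\dots,c-1$, and we may perform
these crossings first. In other words, $w=w'u$ with $u=s_{b+1}\cdots s_{c-1}$ and
$\ell(w)=\ell(w')+\ell(u)$. For the resulting reduced word,
\[
\delta_w1_{\ii}=\delta_{w'}\,1_{u\ii}\,\delta_u.
\]
The sequence $u\ii$ agrees with $\ii$ in the first $b$ places, and the run in question has become
longer. Hence $u\ii>\ii$ and $\delta_w1_{\ii}\in J_{\ii}$.
\end{proof}

\begin{lem}\label{lem-long}
Let $i\ne j$ and $d=d_{ij}$. The idempotent $e=1_{\dots j\,i^{d+1}\dots}$ belongs to the
two-sided ideal $J$ generated by $1_{\dots i\,j\,i^{d}\dots}$. Here the letters not shown are the
same in both sequences.
\end{lem}

\begin{proof}
Let $p$ be the position of the displayed $j$ in $e$. Then
$Q_{ij}(x_{p+1},x_p)e=\delta_p^2e\in J$. For $p<k\le p+d$ and any polynomial $f$,
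relations~\eqref{eq-square} and~\eqref{eq-slide} give
$\delta_kf\delta_ke=\partial_k(f)\delta_ke$ and $(x_k\delta_k-\delta_kx_{k+1})e=e$. Therefore
\[
\partial_k(f)\,e=x_k\delta_k\,(fe)\,\delta_k-\delta_k\,(fe)\,\delta_kx_{k+1},
\]
so that $fe\in J$ implies $\partial_k(f)e\in J$. The operator
$\partial_{p+d}\cdots\partial_{p+1}$ commutes with $x_p$, sends $x_{p+1}^d$ to $1$, and kills
lower powers of $x_{p+1}$. It therefore sends $Q_{ij}(x_{p+1},x_p)$ to $1$, and $e\in J$.
\end{proof}

\head{A basis of the Grothendieck group.}
Call a graded algebra \emph{connected} if it vanishes in negative degrees and equals $\Bbbk$ in
degree zero.

\begin{lem}\label{lem-tri}
Let $A$ be a graded $\Bbbk$-algebra with finite-dimensional graded pieces and grading bounded
below. Let $(e_t)$ be a finite, totally ordered family of degree zero idempotents generating $A$
as a two-sided ideal, and let $J_t$ be the ideal generated by the $e_s$ with $s>t$. Suppose that
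each algebra $C_t=e_tAe_t/e_tJ_te_t$ is zero or connected. Then the classes $[Ae_t]$ with
$C_t\ne0$ form an $\A$-basis of $K_0(A)$.
\end{lem}

\begin{proof}
Finitely generated graded projectives have finite-dimensional spaces of degree zero maps, so the
Krull--Schmidt theorem applies to them. No nonzero one is isomorphic to a proper shift of itself.
Hence the indecomposables, taken up to shift, form an $\A$-basis of $K_0(A)$.

An indecomposable $P$ is generated by its subspaces $e_tP$. It is thus a quotient, and so a
summand, of a finite sum of shifts of the $Ae_t$. By Krull--Schmidt it is a summand of a shift of
a single $Ae_t$. Let $t(P)$ be the largest such $t$. The same argument shows that $J_tP=P$
implies $t(P)>t$, and the converse is clear.

Write $e_t$ as a sum of orthogonal primitive idempotents $\epsilon$ of degree zero. Those outside
$J_t$ have linearly independent images in the degree zero part of $C_t$. So there is exactly one
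of them if $C_t\neq0$, and none if $C_t=0$. Also, $\epsilon\in J_t$ means that
$J_tA\epsilon=A\epsilon$, that is, $t(A\epsilon)>t$. Thus $Ae_t$ has exactly one indecomposable
summand with $t(P)=t$ if $C_t\ne0$, it has none if $C_t=0$, and all its other summands have
$t(P)>t$.

It follows that $P\mapsto t(P)$ is a bijection from the indecomposables up to shift onto
$\{t:C_t\neq0\}$. The matrix expressing the corresponding $[Ae_t]$ through the indecomposables is
triangular, with powers of $q$ on the diagonal.
\end{proof}

Call $\ii$ \emph{essential} if $1_{\ii}\notin J_{\ii}$, or equivalently $e_{\ii}\notin J_{\ii}$.

\begin{prop}\label{prop-K}\
\begin{enumerate}[(a)]
\item The classes $[P_{(\ii)}]$, over essential $\ii\in\seq(\nu)$, form an $\A$-basis of
$K_0(R(\nu))$.
\item The outer tensor product $\boxtimes$ induces an isomorphism
\[K_0(R(\mu))\otimes_{\A}K_0(R(\mu'))\cong K_0(R(\mu)\otimes R(\mu')).\]
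\item For fixed $\nu$ and $i$, the rank of $K_0(R(\nu+ni))$ is a bounded function of $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{lem-pull}, the algebra $C_{\ii}=e_{\ii}R(\nu)e_{\ii}/e_{\ii}J_{\ii}e_{\ii}$ is a
quotient of the connected algebra
$e_{\ii}B_{\ii}e_{\ii}\cong\Sym_{n_1}\otimes\dots\otimes\Sym_{n_m}$. So Lemma~\ref{lem-tri}
applies to the family $(e_{\ii})$.

(b) Order the idempotents $e_{\ii}\otimes e_{\jj}$ of $R(\mu)\otimes R(\mu')$ lexicographically.
Those larger than $e_{\ii}\otimes e_{\jj}$ generate the ideal
$J_{\ii}\otimes R(\mu')+R(\mu)e_{\ii}R(\mu)\otimes J_{\jj}$, so the associated algebra is
$C_{\ii}\otimes C_{\jj}$. By Lemma~\ref{lem-tri}, the $[P_{(\ii)}\boxtimes P_{(\jj)}]$ with $\ii$
and $\jj$ essential form a basis.

(c) The rank does not depend on the order chosen on $I$, so let $i$ be the largest letter. Put
$c=\sum_{j\ne i}d_{ij}\nu_j$. Let $W\subset\seq(\nu+ni)$ consist of the sequences having at most
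$c$ letters $i$ outside their initial (possibly empty) string of $i$'s. Such a sequence is
determined by what follows that string, a word of length at most $c+|\nu|$. Hence $|W|$ is
bounded independently of $n$.

A sequence outside $W$ contains a segment $j\,i^{d_{ij}+1}$ with $j\neq i$, and
Lemma~\ref{lem-long} lets us move one of its letters $i$ to the left. This cannot go on forever.
So the $1_{\jj}$ with $\jj\in W$ generate $R(\nu+ni)$ as a two-sided ideal. If $\ii\notin W$,
every member of $W$ begins with more $i$'s than $\ii$ does, and is therefore larger. Then
$J_{\ii}$ is the whole algebra. Thus all essential sequences lie in $W$.
\end{proof}

\head{Induction and restriction.}
Induction along $R(\mu)\otimes R(\mu')\subset R(\mu+\mu')$ takes $R(\mu)e\boxtimes R(\mu')e'$ to
$R(\mu+\mu')(e\otimes e')$, for degree zero idempotents $e,e'$. It makes $K_0(R)$ an associative
$\A$-algebra, in which
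\begin{equation}\label{eq-product}
[P_{j_1^{(n_1)}\dots j_m^{(n_m)}}]=[P_{j_1^{(n_1)}}]\cdots[P_{j_m^{(n_m)}}].
\end{equation}

Restriction takes an $R(\nu)$-module $P$ to the $R(\mu)\otimes R(\mu')$-module $1_{\mu,\mu'}P$,
where $\nu=\mu+\mu'$. With the notation of~\eqref{eq-r}, we have
\begin{equation}\label{eq-res}
1_{\mu,\mu'}R(\nu)1_{\ii}\ \cong\bigoplus_{X:\ \ii_X\in\seq(\mu)}
\big(R(\mu)1_{\ii_X}\boxtimes R(\mu')1_{\ii_{X^c}}\big)\{d(X)\}.
\end{equation}
Indeed, let $u_X$ be the permutation that moves $X$ to the first $|\mu|$ positions and is
increasing on $X$ and on $X^c$. Each $w\in S_n$ is uniquely a product $vu_X$ with $|X|=|\mu|$ and
$v\in S_{|\mu|}\times S_{|\mu'|}$, and the lengths add. Use such reduced words in
Proposition~\ref{prop-basis}. Then right multiplication by the elements $\delta_{u_X}1_{\ii}$, of
degree $d(X)$, carries a basis of the right side of~\eqref{eq-res} onto a basis of the left side.

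By~\eqref{eq-res}, restriction preserves finitely generated projectives. Summing over $\mu,\mu'$
and using Proposition~\ref{prop-K}(b), we get a map $r:K_0(R)\to K_0(R)\otimes_{\A}K_0(R)$.
The free $\A$-module $K_0(R)$ embeds into $K=\Q(q)\otimes_{\A}K_0(R)$. Define an algebra map
\[
\pi:\pf\longrightarrow K,\qquad\pi(\theta_i)=[R(i)].
\]

\begin{prop}\label{prop-pi}
The map $\pi$ sends $\theta_{j_1}^{(n_1)}\cdots\theta_{j_m}^{(n_m)}$ to
$[P_{j_1^{(n_1)}\dots j_m^{(n_m)}}]$. It is surjective, and $r\pi=(\pi\otimes\pi)r$.
\end{prop}

\begin{proof}
We have $\pi(\theta_{\ii})=[R(\nu)1_{\ii}]$. The first claim follows from~\eqref{eq-divided}
and~\eqref{eq-product}, and surjectivity then follows from Proposition~\ref{prop-K}(a). For the
last claim, compare~\eqref{eq-r} with~\eqref{eq-res}.
\end{proof}

In particular $K$, and with it $K_0(R)$, inherits the axioms of a twisted bialgebra from $\pf$.
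It remains to find the kernel of $\pi$.

\head{Primitive elements.}
The rings $R(\nu)$ play no part in this section. Call a graded two-sided ideal $Z\subset\pf$
\emph{admissible} if it contains no $\theta_i$ and $r(Z)\subset Z\otimes\pf+\pf\otimes Z$. The
radical $\I$ is an example. Fix an admissible $Z$ and put $H=\pf/Z$. The map $r$ descends to $H$,
and $x\in H$ is \emph{primitive} if $r(x)=x\otimes1+1\otimes x$.

\begin{lem}\label{lem-weight}
If $\nu\ne0$ and $H_\nu$ contains a nonzero primitive element $x$, then
$\nu\cdot\nu=\sum_i\nu_i\,(i\cdot i)$. In particular $\nu\cdot i>0$ for some $i\in I$.
\end{lem}

\begin{proof}
We compute the square of the antipode in two ways. Define a linear map $S$ on $\pf$ by
\[
S(\theta_{i_1}\cdots\theta_{i_n})=(-1)^nq^{-N}\theta_{i_n}\cdots\theta_{i_1},\qquad
N=\sum_{a<b}i_a\cdot i_b.
\]
On weight $\nu$ we have $2N=\nu\cdot\nu-\sum_i\nu_i(i\cdot i)$, and $S^2$ is the scalar $q^{-2N}$.

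Put $T(y)=\sum S(y')y''$, where $r(y)=\sum y'\otimes y''$. From
$S(y'\theta_i)=-q^{-|y'|\cdot i}\theta_iS(y')$ we get
\[
T(y\theta_i)=T(y)\theta_i-q^{-|y|\cdot i}\,\theta_iT(y).
\]
Since $T(1)=1$, it follows that $T$ vanishes in all nonzero weights.

Suppose that $y\in\pf$ has nonzero weight and primitive image in $H$. Then
$r(y)=y\otimes1+1\otimes y+\sum y'\otimes y''$, where in each term $y'$ and $y''$ have nonzero
weights and one of them lies in $Z$. The equation $T(y)=0$ reads
\[
S(y)+y=-\sum S(y')y''.
\]
Applied to $y\in Z$, this gives $S(Z)\subset Z$ by induction on the weight. Applied to a lift of
$x$, it then gives $S(x)=-x$ in $H$. So $x=S^2(x)=q^{-2N}x$, and $N=0$. Finally,
$\sum_i\nu_i(\nu\cdot i)=\nu\cdot\nu>0$.
\end{proof}

\begin{lem}\label{lem-indep}
Let $x\in H_\nu$ be nonzero and primitive, with $\nu\ne0,i$. Suppose that
$2\,\nu\cdot i+m\,(i\cdot i)\neq0$ for $0\le m<n$. Then the $n+1$ elements
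$v_{a,b}=\theta_i^a\,x\,\theta_i^b$ with $a+b=n$ are linearly independent.
\end{lem}

\begin{proof}
For $y\in H$, let $\theta_i\otimes D(y)$ and $D'(y)\otimes\theta_i$ be the components of $r(y)$
in $H_i\otimes H$ and $H\otimes H_i$. Then $D(\theta_i)=D'(\theta_i)=1$, $D(x)=D'(x)=0$, and
\[
D(yz)=D(y)z+q^{-|y|\cdot i}yD(z),\qquad D'(yz)=q^{-|z|\cdot i}D'(y)z+yD'(z).
\]
Put $s=q^{-\nu\cdot i}$, $t=q^{-i\cdot i}$ and $\langle a\rangle=1+t+\dots+t^{a-1}$, with
$\langle0\rangle=0$. We obtain
\begin{align*}
D(v_{a,b})&=\langle a\rangle\,v_{a-1,b}+st^a\langle b\rangle\,v_{a,b-1},\\
D'(v_{a,b})&=st^b\langle a\rangle\,v_{a-1,b}+\langle b\rangle\,v_{a,b-1}.
\end{align*}
Use induction on $n$, the case $n=0$ being clear. Apply $D$ and $D'$ to a relation
$\sum_ac_av_{a,n-a}=0$. For $a+b=n-1$, the coefficients of $v_{a,b}$ must vanish:
\begin{align*}
\langle a+1\rangle\,c_{a+1}+st^a\langle b+1\rangle\,c_a&=0,\\
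st^b\langle a+1\rangle\,c_{a+1}+\langle b+1\rangle\,c_a&=0.
\end{align*}
The determinant $\langle a+1\rangle\langle b+1\rangle(1-s^2t^{n-1})$ is nonzero by hypothesis, so
$c_a=c_{a+1}=0$.
\end{proof}

\begin{prop}\label{prop-rigid}
Every admissible ideal $Z$ is contained in $\I$. If $\dim H_{\nu+ni}$ is a bounded function of
$n$ for all $\nu$ and $i$, then $Z=\I$.
\end{prop}

\begin{proof}
Both ideals vanish in the weights with $|\nu|\le1$. A monomial of weight $\nu$ with $|\nu|\ge2$
is a product $yy'$ of shorter monomials. For $z\in Z_\nu$ we get $(z,yy')=(r(z),y\otimes y')=0$
by induction on $|\nu|$. Thus $Z\subset\I$.

Suppose that $Z\neq\I$, and choose $y\in\I_\nu\setminus Z$ with $|\nu|$ minimal. Then
$|\nu|\ge2$. Since $r(y)\in\I\otimes\pf+\pf\otimes\I$ and the two ideals agree in smaller
weights, the image of $y$ in $H$ is primitive and nonzero. Lemma~\ref{lem-weight} provides $i$
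with $\nu\cdot i>0$. By Lemma~\ref{lem-indep}, $\dim H_{\nu+ni}\ge n+1$ for every $n$, so these
dimensions are unbounded.
\end{proof}

\head{The categorification theorem.}
We can now put the two halves together.

\begin{thm}[Khovanov--Lauda]\label{thm-main}
For every Cartan datum and every field $\Bbbk$, the assignment
\[
\theta_{j_1}^{(n_1)}\cdots\theta_{j_m}^{(n_m)}\ \longmapsto\ [P_{j_1^{(n_1)}\dots j_m^{(n_m)}}]
\]
defines an isomorphism $\gamma:\Af\to K_0(R)$ of $\N[I]$-graded twisted bialgebras over $\A$.
\end{thm}

\begin{proof}
Since $\pi$ preserves weights, commutes with $r$ and does not kill any $\theta_i$, its kernel is
admissible. By Proposition~\ref{prop-pi}, $\pf/\ker\pi\cong K$. Propositions~\ref{prop-K}(c)
and~\ref{prop-rigid} now give $\ker\pi=\I$. So $\pi$ induces an isomorphism of graded twisted
bialgebras $\f\to K$. It takes the products of divided powers, which span $\Af$ over $\A$, to the
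stated classes. These classes lie in $K_0(R)$ and span it by Proposition~\ref{prop-K}(a).
\end{proof}

\begin{rem}
The map $\gamma$ also matches Lusztig's form with the form on $K_0(R)$ used in~\cite{KL2}, which
pairs $[R(\nu)1_{\ii}]$ and $[R(\nu)1_{\jj}]$ to $\gdim1_{\jj}R(\nu)1_{\ii}$. By
Proposition~\ref{prop-basis} this graded dimension is
\[
\prod_a(1-q_{i_a}^2)^{-1}\sum_{w\ii=\jj}\ \prod_{a<b,\ w(a)>w(b)}q^{-i_a\cdot i_b},
\]
and iterating~\eqref{eq-r} gives the same value for $(\theta_{\ii},\theta_{\jj})$.
\end{rem}

The proof in~\cite{KL1}, \cite{KL2} (see~\cite{Br} for an exposition) has three substantial
inputs besides the basis theorem. The first is a family of explicit isomorphisms lifting the
Serre relations. The second is the quantum Gabber--Kac theorem~\cite[Theorem 33.1.3]{Lu}, which is
needed to see that $\gamma$ is well defined. The third is the theory of crystal operators on
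simple modules, modeled on~\cite{GV} and~\cite{Kl}, which gives surjectivity. Here the first is
replaced by Lemma~\ref{lem-long}, the second by Lemmas~\ref{lem-weight} and~\ref{lem-indep}, and
the third by Lemmas~\ref{lem-pull} and~\ref{lem-tri}. For symmetric data in characteristic zero
and suitable $Q_{ij}$ there is also a geometric approach~\cite{VV}, which gives the finer
statement about canonical bases.

Each of our lemmas has antecedents. Triangularity with respect to lengths of runs is the idea
behind~\cite[Section 3.2]{KL1}, and highest words are used in a similar spirit in~\cite{KR}.
Lemma~\ref{lem-pull} obtains the triangularity inside the ring, before any module is considered.
Lemma~\ref{lem-long} is the familiar vanishing of a cyclotomic nilHecke ring with more strands
than its level, which underlies the integrability of cyclotomic quotients~\cite{LV}, \cite{KK}.

The equation in Lemma~\ref{lem-weight} is the one that Gabber and Kac~\cite{GK} derive from the
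Casimir operator. In the theory of Nichols algebras it appears as invariance under the full
twist, see Fang~\cite{Fa}. Lemma~\ref{lem-indep} is a variant of Rosso's criterion for the
nonvanishing of iterated braided commutators~\cite[Lemma 14]{Ro}. Using growth to exclude
primitive elements is an established method, see~\cite[Lemma 19]{Ro}, \cite{AS} and~\cite{ASa},
where the hypothesis is finite Gelfand--Kirillov dimension. That hypothesis fails for $\f$
outside finite type, whereas boundedness in the direction of each $i$ always holds. For an
algebraic treatment of the quantum Gabber--Kac theorem by means of reflections,
see~\cite[Chapter 16]{HS}.

\head{Serre relations as a consequence.}
The first two inputs just listed can be recovered afterwards. For $i\ne j$ put
\[
z_{ij}=\sum_{a+b=d_{ij}+1}(-1)^a\,\theta_i^{(a)}\theta_j\theta_i^{(b)}\in\pf.
\]
An elementary computation~\cite[Proposition 1.4.3]{Lu} shows that $z_{ij}\in\I$. We use this fact
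only in the present section.

\begin{cor}
There are isomorphisms of graded projective modules
\[
\bigoplus_{a\text{ even}}P_{\dots i^{(a)}j\,i^{(b)}\dots}\ \cong\
\bigoplus_{a\text{ odd}}P_{\dots i^{(a)}j\,i^{(b)}\dots},\qquad a+b=d_{ij}+1.
\]
\end{cor}

\begin{proof}
The two sides have the same class by Theorem~\ref{thm-main}, and Krull--Schmidt applies.
\end{proof}

\begin{cor}[Quantum Gabber--Kac theorem]
The $z_{ij}$ generate $\I$.
\end{cor}

\begin{proof}
Lemma~\ref{lem-indep}, with $H=\f$ and $x=\theta_j$, shows that $\I$ vanishes in the weights
$j+ai$ with $a\le d_{ij}$. It also vanishes in the weights $ai$, because
$D(\theta_i^a)=\langle a\rangle\theta_i^{a-1}$. As $r(z_{ij})\in\I\otimes\pf+\pf\otimes\I$, the
element $z_{ij}$ is primitive in $\pf$. So the ideal $Z$ generated by the $z_{ij}$ is admissible.
Modulo $Z$, a factor $\theta_j\theta_i^{d_{ij}+1}$ can be rewritten by moving letters $\theta_i$
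to the left. Hence $(\pf/Z)_{\nu+ni}$ is spanned by the $\theta_{\ii}$ with $\ii$ in the set $W$
from the proof of Proposition~\ref{prop-K}(c). Proposition~\ref{prop-rigid} gives $Z=\I$.
\end{proof}

\head{Other parameters.}
We used only three properties of the polynomials $Q_{ij}$, $i\ne j$:
\begin{itemize}
\item $Q_{ij}(u,v)=Q_{ji}(v,u)$;
\item $Q_{ij}$ is homogeneous of degree $-2\,i\cdot j$ when $\deg u=i\cdot i$ and
      $\deg v=j\cdot j$;
\item the coefficient of $u^{d_{ij}}$ in $Q_{ij}$ is nonzero.
\end{itemize}
For any polynomials with these properties, the only change is in the last line of the proof of
Lemma~\ref{lem-long}, where that coefficient appears in place of $1$. So
Theorem~\ref{thm-main} also holds for the deformed rings $R_\tau(\nu)$ of~\cite{KL2}, and for the
corresponding graded quiver Hecke algebras of~\cite{Rou} over a field.

\end{document}
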